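# A one-page proof of the Kirshner–Samorodnitsky fourth-moment theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirshner and Samorodnitsky determined, up to a factor $O(k^{3/2})$, the largest value of $\mathbb E f^4/(\mathbb E f^2)^2$ for a function on the discrete cube with Fourier support in the Hamming sphere of radius $k$. We give a short elementary proof of both halves of their theorem. The upper bound is the textbook induction for Bonami's lemma, run with different weights. The lower bound is one application of Hölder's inequality. The proof covers Hamming balls directly, and it improves the factor $O(k^{3/2})$ to $9k$, which is of optimal order. It also extends to all moments $p\ge2$.

## 1. Introduction

Write a function $f:\{-1,1\}^n\to\mathbb R$ as $f=\sum_{S\subseteq[n]}\hat f(S)\chi_S$, where $\chi_S(\varepsilon)=\prod_{i\in S}\varepsilon_i$. Expectations and norms refer to the uniform measure. Logarithms are to base 2, and $H$ is the binary entropy function.

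Identify subsets of $[n]$ with vectors in $\mathbb F_2^n$, and let $A=\{S:|S|=k\}$ be the Hamming sphere of radius $k$. Let $\mu(A)$ be the maximum of $\mathbb E f^4/(\mathbb E f^2)^2$ over nonzero $f$ with $\hat f$ supported on $A$. The additive energy $E_2(A,A)$ is the number of quadruples in $A^4$ with sum zero. The Krawtchouk polynomial $K=\sum_{|S|=k}\chi_S$ satisfies
$$
\mathbb E K^2=|A|=\binom nk,\qquad \mathbb E K^4=E_2(A,A).
$$
In particular, $E_2(A,A)/|A|^2\le\mu(A)$.

For $0\le x\le\frac12$ put
$$
r=r(x)=\frac{3-\sqrt{1+8(1-2x)^2}}{8},
$$
$$
\psi(x)=H(2r)+4r+2(1-2r)\,H\!\left(\frac{x-r}{1-2r}\right)-2H(x).
$$

**Theorem 1.** *Let $1\le k\le n/2$.*

1. *Every $f$ of degree at most $k$ satisfies $\mathbb E f^4\le 2^{n\psi(k/n)}(\mathbb E f^2)^2$. In particular, $\mu(A)\le 2^{n\psi(k/n)}$.*
2. *We have $\displaystyle 2^{n\psi(k/n)}\le 9k\cdot\frac{E_2(A,A)}{|A|^2}$.*

The case $k=0$ is trivial, since $\mu(A)$, $2^{n\psi(0)}$ and $E_2(A,A)/|A|^2$ all equal 1.

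### Previous work

Bonami's lemma [B] gives $\mu(A)\le9^k$. Theorem 1, with $O(k^{3/2})$ in place of $9k$, is due to Kirshner and Samorodnitsky [KS18, Theorem 1.8 and Corollary 1.11]. They derive a nonlinear recursive inequality for $\mu(A)$ in the parameters $n$ and $k$. By locating its dominant terms, they show that the sum
$$
\frac{E_2(A,A)}{|A|^2}=\binom nk^{-2}\sum_{t=0}^k\binom n{2t}\binom{2t}t^2\binom{n-2t}{k-t}^2 \tag{1}
$$
nearly satisfies the same recursion. They treat the extreme ranges of $k$ separately, and they remove a subexponential error by taking tensor powers.

Aaronson [A] then proved their conjecture that $\mu(A)=E_2(A,A)/|A|^2$, by a short compression argument. This gives the simplest earlier route to their theorem that I know of. His identity does not involve $\psi$, however. After the compression argument, one must still estimate (1) from both sides, with no loss at all in the upper bound.

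In [KS21], Kirshner and Samorodnitsky extended their theorem to all real moments $p\ge2$. That proof uses Hanner's inequality, detailed estimates for Krawtchouk polynomials, and tensor powers. See [W] for a recent application.

### What is new

The main contribution is the proof in Section 2. It never uses the sum (1), and it needs no compression, case analysis or limiting argument. Its only inputs are the Cauchy–Schwarz and Hölder inequalities, and Stirling's bounds applied to one binomial coefficient. It does not reprove Aaronson's exact identity, which is not needed.

Splitting off one variable and applying Cauchy–Schwarz is the standard proof of Bonami's lemma [O, §9.1], and this step also appears in [KS18]. Testing against a Riesz product is likewise classical. The new point is to fix two weights, depending on $k/n$, before the induction starts. The recursion then becomes linear, and its equality case supplies the lower bound.

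Section 3 contains two complements, neither of which is needed for Theorem 1. It shows that the factor $9k$ has optimal order. It also proves the moment theorem of [KS21] by the same method, removing a factor $n$ from its tightness statement.

## 2. Proof of Theorem 1

Let $x=k/n$. Choose $a\ge b>0$ such that
$$
au=1-x,\qquad bv=x,\qquad\text{where}\quad u=a+3b,\quad v=3a+b. \tag{2}
$$
This is possible because the ratio $bv/(au)$ depends only on $b/a$, and runs continuously from 0 to 1 as $b/a$ does. We choose $b/a$ so that this ratio is $x/(1-x)$, and then scale.

Note that $u\le v$. Adding the two equations in (2) gives $a^2+6ab+b^2=1$, and hence
$$
u^2=1+8b^2,\qquad v^2=1+8a^2,\qquad uv=3-8ab. \tag{3}
$$
Put $M=u^{n-k}v^k$. We prove both claims with $M^2$ in place of $2^{n\psi(x)}$, and then check that these two numbers are equal.

**Step 1: the upper bound.** By (3), for all real $X$ and $Y$,
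$$
(uX+vY)^2=X^2+6XY+Y^2+8(bX-aY)^2 .
$$
Write $f=g+\varepsilon_nh$, where $g$ and $h$ do not depend on $\varepsilon_n$. Take $X=\|g\|_4^2$ and $Y=\|h\|_4^2$. By Cauchy–Schwarz,
$$
\mathbb E f^4=\mathbb E g^4+6\,\mathbb E g^2h^2+\mathbb E h^4\le X^2+6XY+Y^2\le(uX+vY)^2 .
$$
Thus $\|f\|_4^2\le u\|g\|_4^2+v\|h\|_4^2$ for every $f$, in any number of variables. Apply this to $g$ and $h$ in turn, with the same $u$ and $v$, and continue until no variables remain. The constants that are left are the Fourier coefficients of $f$, so
$$
\|f\|_4^2\le\sum_{S\subseteq[n]}u^{n-|S|}v^{|S|}\hat f(S)^2. \tag{4}
$$
If $f$ has degree at most $k$, the right side is at most $M\|f\|_2^2$, because $u\le v$. Squaring gives the first claim.

**Step 2: the lower bound.** Let $G=\prod_{i=1}^n(\sqrt a+\sqrt b\,\varepsilon_i)$. Then
$$
\mathbb E G^4=(a^2+6ab+b^2)^n=1,\qquad G^3=\prod_{i=1}^n\big(u\sqrt a+v\sqrt b\,\varepsilon_i\big).
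$$
Since $\|G^3\|_{4/3}=1$, Hölder's inequality gives
$$
\|K\|_4\ge\mathbb E[KG^3]=\binom nk(u\sqrt a)^{n-k}(v\sqrt b)^k .
$$
Square, divide by $\|K\|_2^2=\binom nk$, and use (2):
$$
\frac{\|K\|_4^2}{\|K\|_2^2}\ \ge\ \binom nk(1-x)^{n-k}x^k\cdot M\ \ge\ \frac{\sqrt{2\pi n}}{e^2\sqrt{k(n-k)}}\,M\ \ge\ \frac{M}{3\sqrt k}. \tag{5}
$$
The middle inequality uses Stirling's bounds $\sqrt{2\pi m}\,(m/e)^m\le m!\le e\sqrt m\,(m/e)^m$, valid for all $m\ge1$. Squaring (5) gives the second claim.

**Step 3: $M^2=2^{n\psi(x)}$.** By (2) and (3), $x(1-x)=ab(3-8ab)$. This rearranges to
$$
(3-16ab)^2=1+8(1-2x)^2 .
$$
Since $8ab=1-(a-b)^2\le1$, we have $3-16ab>0$, and so $r=2ab$. Put $s=a+b$. Then $1-2r=s^2$ and $x-r=bs$, so
$$
\begin{aligned}
H(2r)+4r&=-4ab\log(ab)-2s^2\log s,\\
2(1-2r)\,H\!\left(\tfrac{x-r}{1-2r}\right)&=2s^2\log s-2as\log a-2bs\log b,\\
-2H(x)&=2au\log(au)+2bv\log(bv).
\end{aligned}
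$$
Add the three lines. The terms in $\log s$ cancel. So do those in $\log a$ and $\log b$, because $u=s+2b$ and $v=s+2a$. What remains is
$$
\psi(x)=2(1-x)\log u+2x\log v=\tfrac2n\log M. \qquad\blacksquare
$$

**Remark (where the weights come from).** The linear form $uX+vY$ is the tangent to $\sqrt{X^2+6XY+Y^2}$ at the point $(a,b)$. Bonami's lemma uses the tangent at $(1,0)$, which is $X+3Y$. For $f=G$, inequality (4) is an equality, and its summands are $(au)^{n-|S|}(bv)^{|S|}$. Condition (2) makes these the law of a random set of expected size $k$.

## 3. Two complements

### 3.1. The factor $9k$ has optimal order

**Proposition 2.** *If $n=2k\ge2$, then $2^{n\psi(k/n)}\ge\frac k2\cdot E_2(A,A)/|A|^2$.*

*Proof.* Here $u=v=\sqrt2$, so $2^{n\psi(1/2)}=4^k$. Choose $S,T\in A$ uniformly and independently, and let $t=|S\setminus T|$. Then $\Pr[t=j]=\binom kj^2/\binom{2k}k$, so $t$ and $k-t$ have the same law. The number of pairs in $A^2$ with sum $S+T$ is $\binom{2t}t\binom{2k-2t}{k-t}$.

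Induction on $m$ gives $\binom{2m}m\le4^m/\sqrt{m+1}$ for all $m\ge0$. By this bound and Cauchy–Schwarz,
$$
\frac{E_2(A,A)}{|A|^2}=\mathbb E\binom{2t}t\binom{2k-2t}{k-t}\le\mathbb E\frac{4^k}{\sqrt{(t+1)(k-t+1)}}\le4^k\,\mathbb E\frac1{t+1}.
$$
Since $\frac1{j+1}\binom kj=\frac1{k+1}\binom{k+1}{k-j}$, Vandermonde's identity gives
$$
\mathbb E\frac1{t+1}=\frac{\binom{2k+1}k}{(k+1)\binom{2k}k}=\frac{2k+1}{(k+1)^2}\le\frac2k. \qquad\blacksquare
$$

### 3.2. All moments $p\ge2$

Fix a real $p\ge2$, and let $\varepsilon$ be a single uniform sign. For $0\le w\le1$ define
$$
N(w)=\mathbb E(1+w\varepsilon)^p,\qquad P(w)=\mathbb E(1+w\varepsilon)^{p-1},\qquad Q(w)=\mathbb E\,\varepsilon(1+w\varepsilon)^{p-1}.
$$
Then $N=P+wQ$ and $N'=pQ$. The function $wQ/N$ equals $0$ at $w=0$ and $\frac12$ at $w=1$. So for $0<x\le\frac12$ we may choose $z\in(0,1]$ with $zQ(z)/N(z)=x$. Put
$$
\psi_p(x)=\log N(z)-px\log z-\tfrac p2H(x).
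$$
This is the function $\psi(p,x)$ of [KS21], whose parameter $\delta$ is $(1-z)/2$.

**Theorem 3.** *Let $p\ge2$ and $1\le k\le n/2$. Every nonzero $f$ of degree at most $k$ satisfies*
$$
\frac{\|f\|_p^p}{\|f\|_2^p}\ \le\ 2^{n\psi_p(k/n)}\ \le\ (9k)^{p/4}\,\frac{\|K\|_p^p}{\|K\|_2^p}.
$$

In [KS21, Theorem 1.3 and Corollary 1.4] this is proved with $n\,C^pk^{p/4}$ in place of $(9k)^{p/4}$, for an absolute constant $C$.

*Proof.* Let $x=k/n$, and now define
$$
a=N(z)^{-2/p},\qquad b=az^2,\qquad u=\frac{1-x}a,\qquad v=\frac xb,\qquad M=u^{n-k}v^k .
$$
Taking logarithms shows that $M^{p/2}=2^{n\psi_p(x)}$. Since $P(z)/N(z)=1-x$ and $Q(z)/N(z)=x/z$, we also have
$$
\|\sqrt a+\sqrt b\,\varepsilon\|_p=1,\qquad(\sqrt a+\sqrt b\,\varepsilon)^{p-1}=u\sqrt a+v\sqrt b\,\varepsilon .
$$
Step 2 therefore applies with $G^{p-1}$ in place of $G^3$. It gives $\|K\|_p^2/\|K\|_2^2\ge M/(3\sqrt k)$, which is the second inequality.

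For the first inequality, we claim that $u\le v$ and that
$$
\|c+d\varepsilon\|_p^2\le uc^2+vd^2\qquad\text{for all real }c,d. \tag{6}
$$
Let $R(w)=Q(w)/(wP(w))$, so that $R(z)=v/u$ and $R(1)=1$. For $w=\tanh\theta$ with $\theta>0$, we have $R(w)=\tanh((p-1)\theta)/\tanh\theta$. Its logarithmic derivative in $\theta$ is
$$
\frac{2(p-1)}{\sinh(2(p-1)\theta)}-\frac2{\sinh2\theta}\le0,
$$
by the convexity of $\sinh$ on $[0,\infty)$. Hence $R$ is nonincreasing on $(0,1]$, and in particular $u\le v$.

On $(0,1)$, the derivative of $N(w)^{2/p}/(u+vw^2)$ has the sign of
$$
(u+vw^2)Q-vwN=uQ-vwP=uwP\cdot\big(R(w)-R(z)\big).
$$
So this function attains its maximum over $[0,1]$ at $w=z$, where it equals $1/(au+bv)=1$. By homogeneity and invariance under sign changes, this proves (6) when $|d|\le|c|$. When $|d|>|c|$, we have
$$
\|c+d\varepsilon\|_p^2=\|d+c\varepsilon\|_p^2\le ud^2+vc^2\le uc^2+vd^2 .
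$$
This proves the claim.

We finish with the usual tensorization by Minkowski's inequality (see [B] and [O, Chapter 9]). Write $f=g+\varepsilon_nh$. Apply (6) in the variable $\varepsilon_n$, and then the triangle inequality in $L^{p/2}$:
$$
\|f\|_p^2\le\|ug^2+vh^2\|_{p/2}\le u\|g\|_p^2+v\|h\|_p^2 .
$$
Iterating as in Step 1 gives $\|f\|_p^2\le M\|f\|_2^2$ whenever $f$ has degree at most $k$. $\blacksquare$
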